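\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\bB{{\mathbb B}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\sL{{\mathcal L}}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Ball bundles over compact manifolds, convexity and spaces of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

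A holomorphic bundle $E \to M$ whose fibre is the unit ball $\bB^n$ lies in an associated $\bP^n$-bundle $\widehat E$. Its boundary splits $\widehat E$ into $E$ and the \emph{exterior bundle} $E' = \widehat E \setminus \overline E$. This note is about the convexity of these two domains, in the sense of Andreotti--Grauert, when $M$ is compact.

\vskip .2cm
The fibres of $E'$ contain hyperplanes, so the best one can hope for is that $E$ is $1$-convex and $E'$ is $n$-convex. Adachi, Lee and Seo showed that both hold over a curve of genus at least $2$, provided $E$ has a harmonic section with a point of maximal rank. For bases of large dimension they predict the opposite \cite[Conjecture 1.3]{ALS26}.

\begin{conjecture} \label{conj}
Let $E$ be a holomorphic $\bB^n$-bundle over a compact K\"ahler manifold $M$ of dimension $k > n$. Then $E$ is not $1$-convex and $E'$ is not $n$-convex.
\end{conjecture}

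For $n = 1$ this follows from Ohsawa's theorem on Levi-flat hypersurfaces in K\"ahler manifolds \cite{Oh07}. For all $n$, Takakura observed that $E$ cannot be Stein; see \cite[\S 1]{ALS26}. I know of no earlier result on the second assertion for $n \geq 2$. Related work is recalled in Section 3. We prove the conjecture, and the K\"ahler assumption turns out to be unnecessary.

\begin{theorem} \label{main}
Conjecture \ref{conj} holds for every compact complex manifold $M$.
\end{theorem}

The assertion on $E$ has little to do with the ball. A large compact subvariety of $E$ obstructs $1$-convexity, whereas the topology of a $1$-convex bundle forces such a subvariety to exist. This gives

\begin{theorem} \label{hyp}
Let $D$ be a non-compact Kobayashi hyperbolic manifold of dimension $n$ with $\dim H^*(D,\bQ) < \infty$. Then no holomorphic fibre bundle with fibre $D$ over a compact complex manifold of dimension $k > n$ is $1$-convex.
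\end{theorem}

Without the finiteness assumption this is false, already for $n = 1$ (Example \ref{infinite}). The assertion on $E'$ is reduced to Theorem \ref{hyp} in Section 4. The hyperplanes in the fibres of $E'$ form a second ball bundle, and we show that it is $1$-convex whenever $E'$ is $n$-convex.

\vskip .2cm
In the last part we return to K\"ahler manifolds. There the convexity gets worse with every additional dimension of the base.

\begin{theorem} \label{sharp}
Let $E$ be a holomorphic $\bB^n$-bundle over a compact K\"ahler manifold of dimension $k \geq n$.
\begin{enumerate}
\item If $E$ is $q$-convex, then $q \geq k-n+1$.
\item If $E'$ is $q$-convex, then $q \geq k$.
\item For all $k \geq n \geq 1$ there is a bundle over a projective manifold for which both bounds are attained.
\end{enumerate}
\end{theorem}

Nothing is assumed about the monodromy. In particular $E$ need not have a harmonic section, and most of Section 5 is spent on finding a substitute.

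\section{Preliminaries}

\noindent All manifolds are connected. We use the following conventions and facts.

\vskip .2cm \noindent
(1) We write $\sL\varphi$ for the Levi form of a function $\varphi$. A complex manifold $X$ of dimension $N$ is \emph{$q$-convex} if it has a smooth exhaustion function $\varphi$ such that $\sL\varphi$ has at least $N-q+1$ positive eigenvalues outside a compact set \cite{AG62}. A $q$-convex manifold is also $(q+1)$-convex.

\vskip .2cm \noindent
(2) A $1$-convex manifold $X$ has a largest compact analytic subset $A$ without isolated points, the \emph{exceptional set}. Contracting the connected components of $A$ gives a Stein space \cite{Gr62}.

\vskip .2cm \noindent
(3) Let $D$ be Kobayashi hyperbolic. Then $\Aut(D)$ acts properly on $D$ \cite[\S 5.4]{Ko98}. Every holomorphic fibre bundle $\pi: E \to M$ with fibre $D$ is flat, that is, its transition functions are locally constant \cite{Ro74}. Hence $E$ is given by a monodromy representation $\rho: \pi_1(M) \to \Aut(D)$. An analytic germ in $E$ is \emph{horizontal} if it has the form $S \times \{p\}$ in a local trivialization.

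\vskip .2cm \noindent
(4) Let $d \geq 1$. A compact set $K$ in a complex manifold is \emph{$d$-thick} if every $x \in K$ lies on an analytic germ which is contained in $K$ and has dimension at least $d$ at $x$. If $K$ lies in a flat bundle and the germs can be chosen horizontal, $K$ is \emph{horizontally $d$-thick}.

\begin{lemma} \label{max}
In a $q$-convex manifold $X$, all $q$-thick sets lie in one compact set.
\end{lemma}

\begin{proof}
Let $\varphi$ be as in (1), with the eigenvalue condition holding outside the compact set $K_0$. Let $K$ be $q$-thick, and let $x$ be a maximum point of $\varphi|_K$. Suppose $x \notin K_0$. Then there is a germ of submanifold $\Sigma \ni x$ of dimension $N-q+1$ on which $\varphi$ is strictly plurisubharmonic. If $S \subset K$ is a germ of dimension at least $q$ at $x$, then $\dim_x (S \cap \Sigma) \geq 1$. This contradicts the maximum principle on $S \cap \Sigma$. So $x \in K_0$, and $K \subset \{\varphi \leq \max_{K_0} \varphi\}$.
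\end{proof}

The next proposition moves a thick set arbitrarily far out along the fibres. All our non-convexity statements rest on it.

\begin{proposition} \label{push}
Let $\pi: E \to M$ be a holomorphic fibre bundle with hyperbolic fibre $D$, and let $K \subset E$ be horizontally $d$-thick. Then every point of $\pi^{-1}(\pi(K))$ lies in a horizontally $d$-thick set. In particular, if $K \neq \emptyset$ and $D$ is not compact, then $E$ is not $d$-convex.
\end{proposition}

\begin{proof}
In a local trivialization, write the given point as $(m_0,p_1)$ and choose $(m_0,p_0) \in K$. Consider the orbit
$$ R = \Aut(D) \cdot (p_0,p_1) \subset D \times D. $$
Since the action on $D$ is proper, $R$ is closed and the first projection $R \to D$ is proper. Being invariant, $R$ defines a closed set $\mathcal R \subset E \times_M E$ which is proper over the first factor. Therefore
$$ K' = {\rm pr}_2\big(\mathcal R \cap {\rm pr}_1^{-1}(K)\big) $$
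is compact, and it contains $(m_0,p_1)$.

Let $(m,p') \in K'$, say $(m,p) \in K$ and $(p,p') \in R$. If $S \times \{p\} \subset K$ is a horizontal germ at $(m,p)$, then $S \times \{p'\} \subset K'$. Thus $K'$ is horizontally $d$-thick. The last assertion follows from Lemma \ref{max}.
\end{proof}

\section{Bundles with hyperbolic fibre}

Over a compact K\"ahler manifold, every disc bundle has a plurisubharmonic exhaustion by a theorem of Diederich and Ohsawa \cite{DO85}. Seo \cite{Se22} extended this to bundles of bounded symmetric domains under assumptions on the monodromy. Stein criteria for ball bundles are the subject of \cite{Ta26}. Here we need no metric on the base.

Takakura's remark is that a Stein manifold of dimension $n+k$ has no cohomology in degree $2k > n+k$. On a $1$-convex manifold such cohomology can be carried by the exceptional set, so we must first bound the dimension of that set.

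\begin{proposition} \label{subvar}
Let $E \to M$ be a holomorphic fibre bundle whose fibre $D$ is non-compact, hyperbolic and of dimension $n$. If $E$ is $q$-convex, then every irreducible compact subvariety $A \subset E$ satisfies
$$ \dim A \leq n+q-1. $$
\end{proposition}

\begin{proof}
Suppose $\dim A \geq n+q$. In a local trivialization $U \times D$, the fibres of the projection $A \cap (U \times D) \to D$ have dimension at least $q$ at each of their points. They are horizontal. So $A$ is horizontally $q$-thick, and this contradicts Proposition \ref{push}.
\end{proof}

We also need the following standard consequence of the Morse theory of Andreotti--Frankel \cite{AF59}.

\begin{lemma} \label{morse}
Let $X$ be a $1$-convex manifold of dimension $N$ with exceptional set $A$, and let $\mathbb L$ be a local system on $X$. Then the restriction $H^j(X,\mathbb L) \to H^j(A,\mathbb L)$ is injective for $j > N$.
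\end{lemma}

\begin{proof}
The Stein space obtained by contracting $A$ has finitely many singular points, so it embeds in some $\bC^m$. Choose polynomials $P_i$ whose common zero set is the finite image of $A$ and for which $\sum |P_i|^2$ is proper. Then $(1+|x|^2)\sum |P_i|^2$ pulls back to a smooth exhaustion $\varphi \geq 0$ of $X$. It vanishes exactly on $A$ and is strictly plurisubharmonic on $X \setminus A$.

Let $\varepsilon > 0$ be a regular value and put $X_\varepsilon = \{\varphi \leq \varepsilon\}$. After a small perturbation, $\varphi$ is a strictly plurisubharmonic Morse function outside $X_\varepsilon$. Its critical points there have index at most $N$. Hence $H^j(X,X_\varepsilon;\mathbb L) = 0$ for $j > N$, and $H^j(X,\mathbb L) \to H^j(X_\varepsilon,\mathbb L)$ is injective. The $X_\varepsilon$ form a basis of neighbourhoods of $A$, so the lemma follows by passing to the direct limit.
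\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $\pi: E \to M$ be the bundle, and let $t$ be the largest integer with $H^t(D,\bQ) \neq 0$. Then $\mathbb V = R^t\pi_*\bQ$ is a non-zero local system of finite rank. Put $\mathbb L = \pi^*\mathbb V^*$. We have $R^j\pi_*\mathbb L = 0$ for $j > t$, and $M$ has real dimension $2k$. So the Leray spectral sequence gives
$$ H^{2k+t}(E,\mathbb L) = H^{2k}(M,\mathbb V \otimes \mathbb V^*). $$
By means of the trace, the constant system $\bQ$ is a direct summand of $\mathbb V \otimes \mathbb V^*$. Hence this group is non-zero.

Assume now that $E$ is $1$-convex, with exceptional set $A$. Since $2k+t > n+k = \dim E$, Lemma \ref{morse} shows that $H^{2k+t}(A,\mathbb L) \neq 0$. Thus $\dim A \geq k > n$, contradicting Proposition \ref{subvar}.
\end{proof}

The fibre must be restricted in some way, since the total space of a negative line bundle is $1$-convex over a base of any dimension. The role of the finiteness assumption is explained in Example \ref{infinite}.

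\section{The exterior bundle and its cycles}

It costs nothing to treat the ball and its exterior as members of one series. Let $\bC^{a+b}$ carry a Hermitian form of signature $(a,b)$ with $a,b \geq 1$. Let
$$ D_{a,b} \subset \bP^{a+b-1} $$
be the set of positive lines, and let $\Omega_{a,b}$ be the set of positive subspaces of dimension $a$. The latter is the bounded symmetric domain of $PU(a,b)$; it is contractible and has dimension $ab$. Each $h \in \Omega_{a,b}$ gives a \emph{cycle} $\bP(h) \simeq \bP^{a-1}$ in $D_{a,b}$, and these cycles cover $D_{a,b}$. Observe that
$$ D_{1,n} = \Omega_{1,n} = \bB^n, \qquad D_{n,1} = \bP^n \setminus \overline{\bB^n}, \qquad \Omega_{n,1} \simeq \bB^n. $$

A representation $\pi_1(M) \to PU(a,b)$ defines a flat bundle $F \to M$ with fibre $D_{a,b}$. It also defines the \emph{cycle bundle} $\pi: Z \to M$ with fibre $\Omega_{a,b}$.

\begin{theorem} \label{cycles}
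Let $M$ be a compact complex manifold. If $F$ is $a$-convex, then $Z$ is $1$-convex.
\end{theorem}

The idea of maximizing an exhaustion over cycles belongs to the classical theory of convexity of cycle spaces; compare \cite{NS77}, \cite{Ba78}. Holomorphic convexity of $Z$ would not be enough for us. The point is that the maximum is strictly plurisubharmonic in all directions which move the base point.

\begin{proof}
Put $N = \dim F$, and fix Hermitian metrics on $M$, $F$ and $Z$. Let $\varphi$ be an exhaustion of $F$ whose Levi form has at least $N-a+1$ positive eigenvalues on $\{\varphi \geq j_0\}$, where $j_0$ is an integer. Define
$$ \psi: Z \to \bR, \qquad \psi(h) = \max_{\bP(h)} \varphi. $$
This function is continuous. The linear subspaces of the fibres which lie in the compact set $\{\varphi \leq c\}$ form a closed subset of the Grassmann bundle, and they all belong to $Z$. So $\psi$ is an exhaustion. For integers $j \geq j_0$ put $Z_j = \{j \leq \psi \leq j+1\}$.

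\vskip .2cm \noindent
\emph{Claim. There is $c_j > 0$ with the following property. Near every $h_0 \in Z_j$ there is a smooth function $\psi_0 \leq \psi$ with $\psi_0(h_0) = \psi(h_0)$ and}
$$ \sL\psi_0(v) \geq c_j\,|d\pi(v)|^2 \qquad \text{for all } v \in T_{h_0}Z. $$

\vskip .2cm \noindent
Let $x_0$ be a maximum point of $\varphi$ on $\bP(h_0)$. It lies in the compact set $\{j \leq \varphi \leq j+1\}$. Hence there is a subspace $P \subset T_{x_0}F$ of dimension $N-a+1$ on which $\sL\varphi \geq c\,|\cdot|^2$, with $c > 0$ depending only on $j$. On the other hand, $\sL\varphi \leq 0$ on the space $T = T_{x_0}\bP(h_0)$, which has dimension $a-1$. Therefore
$$ T_{x_0}F = P \oplus T. $$
Let $I = \{(h,x) : x \in \bP(h)\}$, with projection $p: I \to F$. The map $I \to Z$ is a holomorphic submersion, and $dp$ maps the tangent space of its fibre at $(h_0,x_0)$ isomorphically onto $T$. So there is a local holomorphic section $\sigma$ of $I \to Z$ through $(h_0,x_0)$ such that $d(p \circ \sigma)$ takes values in $P$ at $h_0$.

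Put $\psi_0 = \varphi \circ p \circ \sigma$. Then $\psi_0 \leq \psi$, with equality at $h_0$, and
$$ \sL\psi_0(v) \geq c\,|d(p\circ\sigma)(v)|^2. $$
The composition of $p \circ \sigma$ with $F \to M$ is $\pi$, and the differential of $F \to M$ is bounded on $\{j \leq \varphi \leq j+1\}$. This proves the claim.

\vskip .2cm
It remains to deal with the vertical directions. By a partition of unity on $M$ we find a smooth function $u \geq 0$ on $Z$ which is strictly plurisubharmonic on every fibre. As $Z_j$ is compact, there are $C_j, \varepsilon_j > 0$ with
$$ C_j\,|d\pi(v)|^2 + \sL u(v) \geq \varepsilon_j |v|^2 \quad \text{on } Z_j. $$
Choose a smooth convex increasing function $\chi$ with $\chi' \geq C_j/c_j$ on $[j,j+1]$ for all $j \geq j_0$. Then $\Psi = \chi \circ \psi + u$ is a continuous exhaustion of $Z$. At each $h_0 \in Z_j$ it is touched from below by the smooth function $\chi \circ \psi_0 + u$, whose Levi form at $h_0$ is at least $\varepsilon_j|v|^2$.

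A continuous function which is touched from below at every point by a smooth function with positive definite Levi form is plurisubharmonic. Indeed, on a complex line its difference with a harmonic function has no local maximum. We apply this in local coordinates $\zeta$ to $\Psi - \varepsilon|\zeta|^2$ with $\varepsilon$ small, and conclude that $\Psi$ is strictly plurisubharmonic on $\{\psi > j_0\}$. By Richberg's theorem \cite{Ri68}, it can be approximated there uniformly by smooth strictly plurisubharmonic functions. Hence $Z$ is $1$-convex.
\end{proof}

Applying Theorem \ref{hyp} to $Z$, we obtain

\begin{corollary} \label{flag}
If $M$ is a compact complex manifold of dimension $k > ab$, then $F$ is not $a$-convex.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Aut(\bB^n) = PU(n,1)$, both $E$ and $E'$ are bundles of the above type. Apply Corollary \ref{flag} with $(a,b) = (1,n)$ and with $(a,b) = (n,1)$.
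\end{proof}

For the next section we record a variant of Proposition \ref{push}.

\begin{lemma} \label{pushF}
If $Z$ contains a non-empty horizontally $d$-thick set $K$, then $F$ is not $(d+a-1)$-convex.
\end{lemma}

\begin{proof}
Let $K' \subset Z$ be horizontally $d$-thick. The union of the cycles $\bP(h)$, $h \in K'$, is compact. It is $(d+a-1)$-thick, because a germ $S \times \{h\} \subset K'$ gives rise to $S \times \bP(h)$. By Proposition \ref{push}, these unions cover the whole fibre of $F$ over any point of $\pi(K)$. This fibre is not compact, so Lemma \ref{max} applies.
\end{proof}

\section{K\"ahler bases and the degree of convexity}

For $q \geq 2$ we cannot rely on an exceptional set, and thick sets have to be found in another way. Let $\widetilde M$ be the universal cover of $M$. We call a map $f$ defined on $\widetilde M$ \emph{$d$-degenerate} if every point $x \in \widetilde M$ lies on an analytic germ, of dimension at least $d$ at $x$, on which $f$ is constant. If $f: \widetilde M \to \bB^n$ is continuous, equivariant and $d$-degenerate, then the image of the corresponding section is horizontally $d$-thick.

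\begin{theorem} \label{section}
Let $M$ be a compact K\"ahler manifold of dimension $k > n$, and let $\rho: \pi_1(M) \to PU(n,1)$ be any representation. Then there is a smooth $\rho$-equivariant map $f: \widetilde M \to \bB^n$ which is $(k-n)$-degenerate.
\end{theorem}

We shall use the following consequence of the semicontinuity of fibre dimension. If a holomorphic map on a connected $k$-dimensional manifold has rank at most $r$ everywhere, then its fibres have dimension at least $k-r$ at each of their points. There is a version for real analytic maps, which takes care of the singularities of the foliation we are going to meet.

\begin{lemma} \label{analytic}
Let $X$ be a complex manifold of dimension $k$ and $f: X \to \bR^m$ real analytic. Suppose that on a dense open set there is a holomorphic subbundle $\mathcal K \subset T^{1,0}X$ of rank $d$ with $df(\mathcal K) = 0$. Then every $x_0 \in X$ lies on an analytic germ of dimension at least $d$ on which $f$ is constant.
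\end{lemma}

\begin{proof}
On a small coordinate ball $U$ around $x_0$ write $f(x) = \Phi(x,\bar x)$. Here $\Phi$ is holomorphic on $U \times U^*$, where $U^*$ is the conjugate ball. Since $f$ is real,
$$ \overline{\Phi(x,\bar y)} = \Phi(y,\bar x). $$
Let $v$ be a holomorphic section of $\mathcal K$ over a ball $U_1 \subset U$. The derivative of $\Phi$ along $v$ in the first variable vanishes at all points $(x,\bar x)$ with $x \in U_1$. Hence it vanishes on $U_1 \times U^*$. Consequently every map of the form $(\Phi(\cdot,\bar y_1), \ldots, \Phi(\cdot,\bar y_l))$ has rank at most $k-d$ on $U_1$, and therefore on $U$.

Consider the analytic set
$$ S = \{x \in U : \Phi(x,\bar y) = \Phi(x_0,\bar y) \text{ for all } y \in U\}. $$
Near $x_0$ finitely many $y$ suffice to define it, so $\dim_{x_0} S \geq d$. For $x \in S$ we get
$$ f(x) = \Phi(x_0,\bar x) = \overline{\Phi(x,\bar x_0)} = \overline{\Phi(x_0,\bar x_0)} = f(x_0). \qedhere $$
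\end{proof}

\begin{proof}[Proof of Theorem \ref{section}]
\emph{(I) Suppose that $\rho$ has no fixed point on $\partial\bB^n$.}
Then there is an equivariant harmonic map $f: \widetilde M \to \bB^n$ by \cite{Co88}, \cite{La91}. The theorem of Siu and Sampson (\cite{Siu80}, \cite{Sa86}; see also \cite{CT89}) gives three facts. The map $f$ is pluriharmonic, hence real analytic. The restriction
$$ df: T^{1,0}\widetilde M \to f^*T\bB^n \otimes \bC $$
is holomorphic for the holomorphic structure given by the Levi-Civita connection. Finally, its image at each point is an abelian subspace of $\mathfrak p_\bC$, where $\mathfrak{su}(n,1) = \mathfrak k \oplus \mathfrak p$ is the Cartan decomposition.

Now $\mathfrak p_\bC$ consists of the matrices $\left(\begin{smallmatrix} 0 & \xi \\ \xi' & 0 \end{smallmatrix}\right)$ with $\xi \in \bC^n$ and $\xi' \in (\bC^n)^*$. The lower right entry of a commutator is $\xi_1'\xi_2 - \xi_2'\xi_1$. So an abelian subspace is isotropic for a symplectic form on $\bC^{2n}$, and has dimension at most $n$. Outside a proper analytic subset, the kernel of $df$ on $T^{1,0}\widetilde M$ is therefore a holomorphic subbundle of rank at least $k-n$. We conclude by Lemma \ref{analytic}.

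\vskip .2cm \noindent
\emph{(II) Suppose that $\rho$ fixes a point of $\partial\bB^n$.}
We send this point to infinity in the Siegel model
$$ \bB^n \simeq \{(z,w) \in \bC^{n-1} \times \bC : \re w > |z|^2\}. $$
Write $\langle z,a \rangle = \sum z_j\bar a_j$. Each $\rho(\gamma)$ has the form
$$ (z,w) \mapsto \big(\lambda Uz + a,\ \lambda^2 w + 2\lambda\langle Uz,a\rangle + |a|^2 + it\big) $$
with $\lambda > 0$, $U \in U(n-1)$, $a \in \bC^{n-1}$ and $t \in \bR$; see \cite{Go99}. Put $s = \im w$. The function $\re w - |z|^2$ and the form $ds - 2\im\langle dz,z\rangle$ are both multiplied by $\lambda^2$ under this map.

By Hodge theory there is a real pluriharmonic function $\ell$ on $\widetilde M$ with $\ell \circ \gamma = \ell + \log\lambda(\gamma)$. Then $\theta = \partial\ell$ is a holomorphic $1$-form on $M$, and $d\ell = \theta + \bar\theta$. We look for $f$ in the form
$$ f = \big(z,\ |z|^2 + e^{2\ell} + is\big), $$
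where $z: \widetilde M \to \bC^{n-1}$ and $s: \widetilde M \to \bR$ are smooth and transform according to $\rho$. Such $z$ exist, and for given $z$ such $s$ exist, since in both cases we ask for a smooth section of an affine bundle.

To make a good choice, consider on forms with values in a unitary flat bundle the operators
$$ D_c = d + c\,d\ell\wedge, \qquad D_c' = \partial + c\,\bar\theta\wedge, \qquad D_c'' = \db + c\,\theta\wedge \qquad (c = 1,2). $$
These are the operators of a harmonic bundle with Higgs field $c\,\theta$. By Simpson's K\"ahler identities and his principle of two types \cite[\S 2]{Sim92}, the following hold.
\begin{enumerate}
\item[(a)] Every $D_c$-closed form is cohomologous to a harmonic form, and harmonic forms are $D_c'$-closed and $D_c''$-closed.
\item[(b)] A $D_c$-exact form which is $D_c'$-closed and $D_c''$-closed lies in the image of $D_c'D_c''$.
\end{enumerate}
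Complex conjugation exchanges $D_c'$ and $D_c''$.

\vskip .2cm \noindent
\emph{Choice of $z$.} The form $\alpha = e^{-\ell}dz$ is a $D_1$-closed $1$-form on $M$ with values in the unitary flat bundle given by $U$. Adding $e^\ell v$ to $z$, where $v$ is a section of this bundle, adds $D_1v$ to $\alpha$. So we may assume that $\alpha$ is harmonic.

\vskip .2cm \noindent
\emph{Choice of $s$.} The form $\eta = e^{-2\ell}(ds - 2\im\langle dz,z\rangle)$ is a real $1$-form on $M$, and
$$ \tau := D_2\eta = -2i\sum_j \alpha_j \wedge \bar\alpha_j. $$
Both $\alpha$ and $\bar\alpha$ are closed under $D_1'$ and $D_1''$. By the Leibniz rule, $\tau$ is closed under $D_2'$ and $D_2''$. Hence (b) gives a function $g$ on $M$ with
\begin{equation} \label{tau}
\tau = iD_2'D_2''g.
\end{equation}
Since $\tau$ is real, we may take $g$ real. The real form $\frac i2(D_2''g - D_2'g)$ has $D_2$-differential $\tau$, so it differs from $\eta$ by a real $D_2$-closed form. Adding $e^{2\ell}v$ to $s$, where $v$ is a real function on $M$, adds $D_2v$ to $\eta$. So we may assume that
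\begin{equation} \label{eta}
\eta = \tfrac i2(\db g - \partial g) + ig\,(\theta - \bar\theta) + \nu,
\end{equation}
with $\nu$ real and $D_2$-harmonic. We show that the resulting map $f$ is $(k-n)$-degenerate.

\vskip .2cm \noindent
\emph{(II.1) The case $\theta \neq 0$.} We work at a point where $\theta$ does not vanish. Let $W$ be the span of $\theta$ and $\bar\theta$ at this point. The $(2,0)$-part of $D_1''\alpha = 0$ and the $(0,2)$-part of $D_1'\alpha = 0$ read
$$ \theta \wedge \alpha^{1,0} = 0, \qquad \bar\theta \wedge \alpha^{0,1} = 0. $$
Hence all $\alpha_j$ lie in $W$. In the same way $\nu \in W$. It follows that $\tau$ is a multiple of $\theta \wedge \bar\theta$. The $(2,0)$-part of (\ref{tau}) now gives $\partial g \wedge \theta = 0$. As $g$ is real, $\partial g$ and $\db g$ lie in $W$, and so does $\eta$ by (\ref{eta}). Thus $d\ell$, $dz$ and $ds$ take values in $W$, and $df$ vanishes on $\ker\theta$.

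Let $\Theta$ be a primitive of $\theta$ on $\widetilde M$. At a smooth point of the reduced hypersurface $\{\Theta = c\}$ there are coordinates with $\Theta - c = x_1^m$. The derivatives of $f$ in the variables $x_2, \ldots, x_k$ vanish for $x_1 \neq 0$, hence also for $x_1 = 0$. So $f$ is constant on every irreducible component of every level set of $\Theta$. Therefore $f$ is $(k-1)$-degenerate, and $k-1 \geq k-n$.

\vskip .2cm \noindent
\emph{(II.2) The case $\theta = 0$.} We may take $\ell = 0$. Since $dz$ is harmonic, we have $z = A + \bar B$ with holomorphic maps $A,B: \widetilde M \to \bC^{n-1}$. Equation (\ref{tau}) becomes $\tau = i\partial\db g$. Its parts of type $(2,0)$ and $(1,1)$ are
$$ \sum_j dA_j \wedge dB_j = 0, \qquad i\partial\db g = -2i\sum_j \big(dA_j \wedge d\bar A_j - dB_j \wedge d\bar B_j\big). $$
The first equation says that $(A,B): \widetilde M \to \bC^{2n-2}$ pulls the standard symplectic form back to zero. Hence this map has rank at most $n-1$. From (\ref{eta}) we obtain
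$$ \db s = \tfrac i2\,\db g + \nu^{0,1} - i\sum_j \big(\bar z_j\,d\bar B_j - z_j\,d\bar A_j\big). $$
Since $\partial\nu^{0,1} = 0$, this gives
$$ \partial\db s = \tfrac i2\,\partial\db g - i\sum_j \big(dB_j \wedge d\bar B_j - dA_j \wedge d\bar A_j\big), $$
which is zero by the second equation. So $s = \im G$ with $G$ holomorphic on $\widetilde M$. The holomorphic map $(A,B,G)$ has rank at most $n$, and $f$ is constant on its fibres. Hence $f$ is $(k-n)$-degenerate.
\end{proof}

The isotropy argument in (I) is due to Carlson and Toledo \cite{CT89}. The one in (II.2) is modelled on their study of Heisenberg groups \cite{CT95}.

\begin{proof}[Proof of Theorem \ref{sharp}, (1) and (2)]
Let first $k = n$. Then (1) is empty. For (2), note that $E'$ is covered by compact submanifolds of dimension $n-1$; so for $n \geq 2$ it is not $(n-1)$-convex by Lemma \ref{max}.

Let now $k > n$. Both $E$ and the cycle bundle of $E'$ are $\bB^n$-bundles. By Theorem \ref{section}, each contains a non-empty horizontally $(k-n)$-thick set. Proposition \ref{push} shows that $E$ is not $(k-n)$-convex. Lemma \ref{pushF}, with $a = n$, shows that $E'$ is not $(k-1)$-convex.
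\end{proof}

Assertion (3) is settled by the following example. For the bundle $E_0$ compare \cite{Se22}.

\begin{example} \label{equality}
Let $\Gamma \subset PU(n,1)$ be a torsion free cocompact lattice. The quotient $M_0 = \bB^n/\Gamma$ is projective. Let $E_0 \to M_0$ be the ball bundle with monodromy $\gamma \mapsto \bar\gamma$. In homogeneous coordinates put
$$ Q(\zeta) = |\zeta_0|^2 - \sum_{j \geq 1}|\zeta_j|^2, \qquad \delta(\zeta,w) = \frac{|\zeta_0w_0 - \sum_{j \geq 1}\zeta_jw_j|^2}{Q(\zeta)\,|Q(w)|}. $$
The function $\delta$ is invariant under all pairs $(\gamma,\bar\gamma)$ with $\gamma \in PU(n,1)$, so it descends to $E_0$ and $E_0'$. Over the centre of the ball it equals $|1-|w|^2|^{-1}$ in affine coordinates. Hence it is an exhaustion of both bundles.

Where $\delta > 0$, the Levi form of $\log\delta$ is the sum of the Levi forms of $-\log Q(\zeta)$ and $-\log|Q(w)|$. The first is positive definite in the $n$ base variables. The second is positive definite on the ball, and has one positive eigenvalue on the exterior. As $\delta \geq 1$ on $E_0$, this manifold is Stein. On $E_0'$ we find $n+1$ positive eigenvalues out of $2n$ wherever $\delta > 0$, so $E_0'$ is $n$-convex.

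Now put $M = M_0 \times \bP^{k-n}$ and pull the bundle back. This adds $k-n$ zero eigenvalues. Hence $E$ is $(k-n+1)$-convex and $E'$ is $k$-convex.
\end{example}

The same construction shows that the finiteness assumption in Theorem \ref{hyp} is needed.

\begin{example} \label{infinite}
Take $E_0 = (\bB^k \times \bB^k)/\Gamma$ as above, with $k \geq 2$ in place of $n$. The second projection induces a holomorphic map $E_0 \to \bB^k/\bar\Gamma$. Let $C \subset \bB^k/\bar\Gamma$ be a smooth complete intersection curve of very ample divisors. By the Lefschetz theorem its preimage $D \subset \bB^k$ is connected, and it is a non-compact hyperbolic Riemann surface. Then $(\bB^k \times D)/\Gamma$ is a closed submanifold of $E_0$, hence Stein. It is a bundle with one-dimensional fibre $D$ over the $k$-dimensional manifold $M_0$.
\end{example}

Theorem \ref{main} holds over every compact complex manifold, whereas the proof of Theorem \ref{sharp} depends on Hodge theory. We are left with

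\begin{question}
Do assertions (1) and (2) of Theorem \ref{sharp} remain true if $M$ is not K\"ahler?
\end{question}

By Theorem \ref{main}, the answer is yes for $k \leq n+1$.

\end{document}
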